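\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{te}{Theorem}[section]
\newtheorem{pro}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{lemma}[te]{Lemma}
\newcommand{\ABC}{{\rm ABC}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{A short proof of the structure theorem for large minimal-ABC trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dimitrov and Du proved that a large tree with minimal atom-bond connectivity index consists of a root and $D_z$- and $D_{z+1}$-branches, where $z\in\{50,51,52\}$. We give a short, self-contained proof, with the same thresholds on the root degree or better ones. Every branch is given a reduced cost. One induction shows that each unwanted branch costs at least $0.006$, and a comparison with explicit trees shows that at most $0.005$ is available. No earlier structural result and no computer search is used.
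\end{abstract}

\section{Introduction}

The \emph{atom-bond connectivity} (ABC) index was proposed by Estrada, Torres, Rodr\'iguez and Gutman \cite{ETRG} as a model for the heats of formation of alkanes. For a graph $G$ it is
\[
\ABC(G)=\sum_{uv\in E(G)}f(\deg u,\deg v),\qquad f(x,k)=\sqrt{\frac{x+k-2}{xk}} .
\]
A tree with the least ABC index among the trees of its order is a \emph{minimal-ABC tree}. The long effort to describe these trees is surveyed in \cite{survey}.

We root every minimal-ABC tree at a vertex of maximum degree. A \emph{branch} $X$ is a non-root vertex, called its \emph{top}, together with all its descendants. We write $|X|$ for its order and $k(X)$ for the degree of its top, counting the edge to the parent. Let $P$ be the branch with two vertices. A \emph{$B_k$-branch} is a top carrying $k$ copies of $P$, and a \emph{$D_z$-branch} is a top carrying $z$ copies of $B_3$. Thus $|B_3|=7$, $|D_z|=7z+1$ and $k(D_z)=z+1$. We call $B_3$ and the $D_z$ with $z\ge20$ \emph{standard}.

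Ahmadi, Dimitrov, Gutman and Hosseini \cite{ADGH} conjectured that large minimal-ABC trees are formed by $D_z$-branches attached to a root. Hosseini, Mohar and Ahmadi \cite{HMA} determined the structure for sufficiently large order, and found the dominant branch $D_{52}$ and the constant $c$ used below. Dimitrov and Du \cite{DD} proved the structure theorem with explicit thresholds on the root degree. Their proof starts from earlier structural theorems, such as \cite{D1,D4,big}. It then excludes the remaining configurations by more than a dozen transformations, checked numerically over large ranges of parameters.

In Section~\ref{sec:main} we prove Theorem~5.1, Corollaries~5.2 and~5.3 and Theorem~5.4 of \cite{DD} (arXiv numbering) from the definition of the index. Some bounds improve. The exceptional branch containing a $B_2$ is excluded from root degree $1228$ rather than $1441$, and the bounds $123$ and $178$ on the numbers of $D_{50}$- and $D_{53}$-branches become $19$ and $149$. We do not revisit the computer determination of the smaller minimal-ABC trees in \cite{DD}.

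The method is Lagrangian duality, and related ideas have been used for trees before. Goubko and Gutman \cite{GG} applied dynamic programming, and Mohar \cite{Mohar} shared the ABC index among the leaves, both for a fixed number of leaves. Ba\v{s}i\'c \cite{Basic} uses reduced costs of edges for other degree-based indices. Cambie, Jooken and Nadjafi-Arani \cite{CJN} use reduced costs of branches and a comparison tree for the Wiener index. The point here is to let the multiplier depend on the root degree, so that Lemma~\ref{le:other} treats all unwanted branches at once. The exchanges in the proofs of Theorems~\ref{te:noB} and~\ref{te:counts} are variants of the transformations $\mathcal T_4$, $\mathcal T_5$ and $\mathcal T_8$ of \cite{DD}.

\subsection{Prerequisite estimates}

Put
\[
\gamma(x,k)=f(x,k)-\frac1{\sqrt k},\qquad g_k=\frac{k-2}{2\sqrt k},\qquad h_k=\frac{(k-2)g_k}{4},\qquad H_k=\sqrt{1+\frac{k-2}{x}} .
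\]
The monotonicity in part (a) below is well known \cite{D1}. Since $\gamma(x,2)=0$, the case $j=2$ gives bounds on $\gamma(x,k)$ itself.

\begin{pro}\label{pro:f}
Let $2\le j<k$ and $x>0$.
\begin{itemize}
\item[(a)] The function $\varphi(x)=\gamma(x,k)-\gamma(x,j)$ is positive and decreasing, and
\[
\frac{g_k-g_j}{x^2}-\frac{2(h_k-h_j)}{x^3}\le-\varphi'(x)\le\frac{g_k-g_j}{x^2},\qquad
\frac{g_k-g_j}{x}-\frac{h_k-h_j}{x^2}\le\varphi(x)\le\frac{g_k-g_j}{x}.
\]
\item[(b)] $-\partial_x\gamma(x,k)=g_k/(x^2H_k)\le\frac12x^{-3/2}$.
\item[(c)] $h_k/(x^2H_k^3)\le\partial_x\bigl(x\gamma(x,k)\bigr)\le h_k/x^2$. In particular, $x\gamma(x,k)$ and $(x-1)\gamma(x,k)$ increase in $x$.
\end{itemize}
\end{pro}

\begin{proof}
Differentiating $\gamma=(H_k-1)/\sqrt k$ gives $-x^2\partial_x\gamma=g_k/H_k$. The square of this quantity is $\frac{k-2}{4k}\cdot\frac{k-2}{1+(k-2)/x}$, which increases in $k$ and is at most $x/4$. This gives (b) and $\varphi'<0$. Next,
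\[
-x^2\varphi'=\frac{g_k-g_j}{H_k}-g_j\Bigl(\frac1{H_j}-\frac1{H_k}\Bigr),\qquad
0\le1-\frac1{H_k}\le\frac{k-2}{2x},\qquad 0\le\frac1{H_j}-\frac1{H_k}\le\frac{k-j}{2x}.
\]
This gives the bounds on $\varphi'$, and integration from $x$ to $\infty$ gives the rest of (a). The derivative in (c) equals $(H_k-1)^2/(2H_k\sqrt k)=4h_k/\bigl(x^2H_k(H_k+1)^2\bigr)$.
\end{proof}

We abbreviate
\[
\Psi(x)=x\gamma(x,53),\qquad\Gamma(x)=\gamma(x,53)-\gamma(x,4),\qquad\Delta(x)=\gamma(x,53)-\gamma(x,52).
\]
The constants we need are, after rounding,
\[
\begin{array}{c|ccccccc}
k&3&4&15&51&52&53&54\\\hline
g_k&0.288675&0.5&1.678293&3.430686&3.466876&3.502694&3.538152\\
h_k&&0.25&&&43.3360&44.6594&45.9960
\end{array}
\]
By Proposition~\ref{pro:f}, for $x\ge1228$ we have $\Psi(x)\ge3.466$ and
\begin{equation}\label{eq:num}
\frac{2.966}{x}\le\Gamma(x)\le\frac{3.003}{x},\quad
\frac{0.034}{x}\le\Delta(x)\le\frac{0.03582}{x},\quad
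\frac{0.034}{x}\le\gamma(x,54)-\gamma(x,53)\le\frac{0.0355}{x}.
\end{equation}
The upper bounds hold for all $x>0$.

Let $w(X)$ be the sum of $f$ over the edges inside a branch $X$. The \emph{excess} of $X$ is
\[
e(X)=w(X)+\frac1{\sqrt{k(X)}}-c|X|,\qquad c=\frac1{365}\Bigl(156\sqrt2+\frac{1+26\sqrt{55}}{\sqrt{53}}\Bigr)=0.6773717799\ldots
\]
Put $\eps=e(B_3)=3\sqrt2+\frac12-7c$ and $e_z=e(D_z)=(z+1)^{-1/2}-c+z\bigl(\eps+\gamma(z+1,4)\bigr)$. The choice of $c$ makes $e_{52}=0$, and
\[
\eps\approx1.0382278\cdot10^{-3},\quad e_{50}\approx4.98375\cdot10^{-5},\quad e_{51}\approx1.08208\cdot10^{-5},\quad e_{53}\approx1.61497\cdot10^{-5}.
\]
If a tree $G$ of order $N+1$ has the branches $X_1,\dots,X_d$ attached to its root, then
\begin{equation}\label{eq:E}
\mathcal E(G):=\ABC(G)-cN=\sum_{i=1}^d\bigl(e(X_i)+\gamma(d,k(X_i))\bigr).
\end{equation}
For a fixed order, minimizing $\ABC$ is the same as minimizing $\mathcal E$.

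\section{The cost of $D_z$-branches}\label{sec:D}

The last assertion of the following lemma is known \cite{D4}.

\begin{lemma}\label{le:convex}
For $1228\le x\le\infty$, the sequence $e_z+\gamma(x,z+1)$, $z\ge4$, is strictly convex. Hence, in a minimal-ABC tree of root degree at least $1228$, branches $D_z$ and $D_{z'}$ attached to the root with $z,z'\ge4$ satisfy $|z-z'|\le1$.
\end{lemma}

\begin{proof}
Put $k=z+1\ge5$. Up to an affine function of $k$, the sequence is $f(x,k)+(k-1)f(k,4)$. With $A=1-2/x>0.998$ we have $f(x,k)=\sqrt{1/x+A/k}<0.45$, so
\[
\partial_k^2f(x,k)=\frac{A}{k^3f}-\frac{A^2}{4k^4f^3}\ge\frac{3A}{4k^3f}>\frac{3}{2k^3},\qquad
\partial_k^2\bigl((k-1)f(k,4)\bigr)=\frac{-3(k+1)}{2k^4(1+2/k)^{3/2}}>-\frac3{2k^3}.
\]
If $z\ge z'+2$, moving one $B_3$ from $D_z$ to $D_{z'}$ therefore decreases \eqref{eq:E}.
\end{proof}

Fix an integer $d\ge1228$ and put $\lambda_1=(\Gamma(d)-\eps)/358$. Call $\lambda$ \emph{admissible} if
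\[
\max\{0,\lambda_1\}\le\lambda\le\frac{0.034}{7d}.
\]
This interval is not empty, because $7d\lambda_1\le\frac7{358}(3.003-1228\eps)<0.034$. For admissible $\lambda$, define
\[
p(X)=e(X)-\lambda|X|,\qquad\mu=\gamma(d,53)-365\lambda,\qquad r(X)=p(X)+\gamma(d,k(X))-\mu .
\]
We call $r(X)$ the \emph{reduced cost} of $X$. For a tree with root degree $d$, equation \eqref{eq:E} becomes
\begin{equation}\label{eq:dual}
\mathcal E(G)=d\mu+\lambda N+\sum_{i=1}^dr(X_i).
\end{equation}
Write $\beta=p(B_3)=\eps-7\lambda$, so that $0.00101<\beta<0.00104$. The definitions and $\Psi(d)\ge3.466$ give
\begin{equation}\label{eq:mu}
r(D_{52})=0,\qquad r(B_3)=358(\lambda-\lambda_1)\ge0,\qquad\mu\ge\frac{1.69}{d}\ge\gamma(d,15)+\frac{0.005}{d}.
\end{equation}

\begin{lemma}\label{le:D}
Let $\lambda$ be admissible.
\begin{itemize}
\item[(a)] $-0.005/d\le r(D_{51})\le e_{51}$, and $r(D_{51})\ge0$ if $d\le2300$.
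\item[(b)] $r(D_z)\ge1.6\cdot10^{-5}\max\{1,z-52\}$ for $z\ge4$, $z\notin\{51,52\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $r(D_z)=e_z+\gamma(d,z+1)-\gamma(d,53)-7\lambda(z-52)$. Since $7\lambda\le0.034/d$, the bounds \eqref{eq:num} give $r(D_{51})\le e_{51}$ and $r(D_{53})\ge e_{53}$. They also give $r(D_{51})\ge\xi:=e_{51}-0.03582/d+7\lambda$. From $\lambda\ge0$ and $\lambda\ge\lambda_1$ we obtain, respectively,
\[
d\xi\ge1.082\cdot10^{-5}d-0.03582\qquad\text{and}\qquad d\xi\ge0.02217-0.9481\cdot10^{-5}d .
\]
The first bound exceeds $-0.005$ for $d\ge2850$. The second exceeds $-0.005$ for $d\le2850$ and is positive for $d\le2300$. This proves (a). Since $g_{53}-g_{51}<0.07201$,
\[
r(D_{50})\ge e_{50}-2e_{51}+2\xi-\frac{0.00037}{d}\ge2.81\cdot10^{-5}-\frac{0.01037}{1228}>1.6\cdot10^{-5}>r(D_{51}).
\]
Now (b) follows from Lemma~\ref{le:convex}.
\end{proof}

\section{The cost of all other branches}\label{sec:other}

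\begin{lemma}\label{le:other}
Let $d\ge1228$ and let $\lambda$ be admissible. Every non-standard branch $X$ whose degrees are all at most $d$ satisfies $r(X)\ge0.006$.
\end{lemma}

\begin{proof}
Put $a=c+\lambda$ and $\eta=p(P)=\sqrt2-2a$. Then $0.677371<a<0.677376$ and $0.05946<\eta<0.05948$. Write $k=k(X)$. Since $r(B_3)\ge0$, we have $r(X)\ge p(X)-\beta+\gamma(d,k)-\gamma(d,4)$. Therefore
\begin{equation}\label{eq:crit}
r(X)\ge0.006\quad\text{if }p(X)\ge0.018,\quad\text{or if }k\ge4\text{ and }p(X)\ge0.0075 .
\end{equation}
We prove the lemma by induction on $|X|$, together with the following statements:
\begin{itemize}
\item[(i)] if $k=2$ and $X\ne P$, then $p(X)\ge\eta+0.02$;
\item[(ii)] if $k=3$, then $p(X)\ge0.0188$;
\item[(iii)] if $k=4$ and $X\ne B_3$, then $p(X)\ge\beta+0.02$.
\end{itemize}
A leaf has $p=1-a$, so \eqref{eq:crit} applies. Let $k\ge2$. Summing over the $k-1$ branches $Y$ attached to the top of $X$, we have
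\begin{equation}\label{eq:rec}
p(X)=\frac1{\sqrt k}-a+\sum_Yq(Y),\qquad q(Y)=p(Y)+\gamma(k,k(Y)).
\end{equation}
Write $j=k(Y)$. As $k\le d$, Proposition~\ref{pro:f}(a) shows that for $2\le i\le j$,
\[
q(Y)=r(Y)+\mu+\gamma(k,j)-\gamma(d,j)\ge r(Y)+\mu-\gamma(d,i)+\gamma(k,i).
\]
We use this with $i=5$ and $i=15$. Together with \eqref{eq:mu}, Lemma~\ref{le:D} and the induction hypothesis, it gives the following table.
\[
\begin{array}{l|l}
Y&\text{lower bound on }q(Y)\\\hline
j=1&\sqrt{1-1/k}-a\\
j=2&\eta\text{ (exact for $P$), and }\eta+0.02\text{ if }Y\ne P\\
j=3&0.0188+\gamma(k,3)\\
j=4&\beta+\gamma(k,4)\text{ (exact for $B_3$), and }0.02+\beta+\gamma(k,4)\text{ if }Y\ne B_3\\
j\ge5,\text{ non-standard}&0.006+\gamma(k,5)\\
j\ge5,\text{ standard}&\gamma(k,15)
\end{array}
\]

\smallskip\noindent\emph{Case 1: $2\le k\le6$.}
We have $\gamma(6,3)>0.046$ and $\gamma(6,4)>0.077$. So $q(Y)\ge\eta$ always, except when $k=2$ and $Y$ is a leaf, that is, when $X=P$. For $k=2$ and $X\ne P$ we get $p(X)\ge\eta+1/\sqrt2-a$, which gives (i). For $k=3,5,6$, equation \eqref{eq:rec} gives $p(X)\ge0.0188$, $0.0076$ and $0.028$, respectively. For $k=4$ we have $\gamma(4,3)>0.068$ and $\gamma(4,4)>0.11$, so every $Y\ne P$ has $q(Y)\ge\eta+0.02$. This gives (iii). Now \eqref{eq:crit} applies to every $X\ne B_3$.

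\smallskip
From now on $k\ge7$. Since $\gamma(7,3)<0.04$, every $Y$ with $j\le3$ has $q(Y)\ge0.0188+\gamma(k,3)$.

\smallskip\noindent\emph{Case 2: $7\le k\le20$ or $k\ge151$.}
By the table, $p(X)\ge k^{-1/2}-a+(k-1)Q$, where $Q$ is the least of
\[
0.0188+\gamma(k,3),\qquad\beta+\gamma(k,4),\qquad\gamma(k,15).
\]
In each of the three cases we show that $p(X)\ge0.018$, using Proposition~\ref{pro:f}(c).

In the first case, the AM--GM inequality gives $k^{-1/2}+0.0188k\ge3\sqrt[3]{0.0047}>0.5$. Also $(k-1)\gamma(k,3)\ge6\gamma(7,3)>0.239$. Hence $p(X)>0.04$.

In the second case, the lower bound is $p(D_{k-1})$. By Lemma~\ref{le:convex}, $e_z$ decreases for $4\le z\le52$. So for $k\le20$ the bound is at least $e_{19}-134\lambda>0.028$, as $e_{19}\approx0.02964$. For $k\ge151$ we have $k^{-1/2}+0.001(k-1)>0.231$ and $(k-1)\gamma(k,4)\ge150\gamma(151,4)>0.495$, so the bound exceeds $0.04$.

In the third case, $(k-1)\gamma(k,15)\ge6\gamma(7,15)>1$, so $p(X)>0.3$.

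\smallskip\noindent\emph{Case 3: $21\le k\le150$.}
By Proposition~\ref{pro:f}(a) and evaluation at $k=150$,
\[
\gamma(k,4)-\gamma(k,3)<0.0101,\qquad\gamma(k,5)-\gamma(k,4)>0.00112,\qquad\gamma(k,15)-\gamma(k,4)>0.0076 .
\]
As $\beta<0.00104$, every $Y\ne B_3$ has $q(Y)\ge q(B_3)+0.00608$. If $X$ is not the standard branch $D_{k-1}$, then \eqref{eq:rec} and Lemma~\ref{le:D} give $r(X)\ge r(D_{k-1})+0.00608>0.006$.
\end{proof}

\section{The total cost of the branches adjacent to the root}\label{sec:total}

In this section $G$ is a minimal-ABC tree of order $N+1$ and root degree $d\ge1228$, with branches $X_1,\dots,X_d$ at the root. By Sections~\ref{sec:D} and~\ref{sec:other}, for every admissible $\lambda$ only $D_{51}$ can have negative reduced cost. Moreover,
\begin{equation}\label{eq:lower}
\mathcal E(G)\ge d\mu+\lambda N-0.005,\qquad\text{and}\qquad\mathcal E(G)\ge d\mu+\lambda N\quad\text{if }d\le2300 .
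\end{equation}

For $0\le y\le m\le x$, let $S(x,m,y)$ be the tree whose root carries $x-m$ copies of $B_3$, $m-y$ copies of $D_{52}$ and $y$ copies of $D_{51}$. It has $7x+358m-7y$ non-root vertices, and
\begin{equation}\label{eq:S}
\mathcal E(S(x,m,y))=x\eps+x\gamma(x,4)+m(\Gamma(x)-\eps)+y(e_{51}-\Delta(x)).
\end{equation}
For an integer $t$, let $m(t)$ be the least integer $m\ge0$ with $m\equiv N\pmod7$ and $358m>N-7t$. Note that $358\equiv365\equiv1\pmod 7$.

\begin{lemma}\label{le:size}
We have $N>134000$. If $d\le3100$, then $m(d)\ge358$, and consequently $N-7d\ge358\cdot351$.
\end{lemma}

\begin{proof}
The root is adjacent to at most one leaf. Otherwise, replacing two such leaves by $P$ would change the index by at most $\sqrt2-2f(d,1)+\frac12(d-1)^{-1/2}<0$, by Proposition~\ref{pro:f}(b). Hence $N\ge2d-1\ge2455$.

For $t\ge1228$ and $m=m(t)$, the number $x=(N-358m)/7$ is an integer less than $t$. If $m\ge7$, then $x\ge t-358\ge870$ by the minimality of $m$. If $m\le6$, then $x>43$. Thus
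\[
m/x\le\max\{m/870,\ 0.14\}.
\]
Whenever $m\le870$, the tree $S=S(x,m,0)$ exists and has the same order as $G$.

\smallskip\noindent\emph{Case 1: $d\le2300$.}
Take $t=d$ and suppose that $m\le357$. By \eqref{eq:num}, $\lambda_1>0$, so we may take $\lambda=\lambda_1$. Then $\mu=\beta+\gamma(d,4)$, and
\[
d\mu+\lambda N=d\eps+d\gamma(d,4)+m(\Gamma(d)-\eps)-7\lambda(d-x).
\]
By \eqref{eq:lower}, \eqref{eq:S} and Proposition~\ref{pro:f},
\[
\mathcal E(S)-\mathcal E(G)\le(d-x)\Bigl(\frac{3.003\,m}{xd}-\beta\Bigr)\le(d-x)\Bigl(\frac{3.003\cdot357}{870\cdot1228}-0.00101\Bigr)<0,
\]
a contradiction. So $m(d)\ge358$, and $N\ge7d+358\cdot351>134000$.

\smallskip\noindent\emph{Case 2: $d>2300$.}
Take $\lambda=\max\{0,\lambda_1\}$. Then $d\mu$ equals $\Psi(d)$ or $d\beta+d\gamma(d,4)$, so \eqref{eq:lower} gives $\mathcal E(G)>2.8$. Suppose that $N\le150000$, and take $t=1228$. Then $m\le401$ and $\tau=m/x\le0.461$, so
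\[
\mathcal E(S)\le1228\eps(1-\tau)+0.5+3.003\tau<2.6,
\]
a contradiction. So $N>150000$. If $d\le3100$, this gives $N-7d>358\cdot357$, and hence $m(d)\ge358$.
\end{proof}

\begin{pro}\label{pro:budget}
For some admissible $\lambda$, the sum of $r(X_i)$ over the branches $X_i\ne D_{51}$ is at most $0.005$.
\end{pro}

\begin{proof}
Let $M$ be the least integer with $M\equiv N\pmod7$ and $365M\ge N$, and put $y=(365M-N)/7$. Then $0\le y\le364<M$ by Lemma~\ref{le:size}. The tree $S=S(M,M,y)$ has the same order as $G$, and
\[
\mathcal E(S)=F(M)+ye_{51},\qquad\text{where }F(x)=\Psi(x)-y\Delta(x).
\]
Proposition~\ref{pro:f} gives $0\le F'(x)\le58/x^2$. So $F(M)-F(d)=\sigma(M-d)$ for some $\sigma$ with $0\le\sigma\le58/(dM)$. We choose
\[
\lambda=\max\{\lambda_1,\ \sigma/365\},
\]
which is admissible because $M>364$. We claim that
\begin{equation}\label{eq:budget}
\sum_{i=1}^dr(X_i)\le364\max\{0,r(D_{51})\}.
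\end{equation}

Since $d\mu+\lambda N=\Psi(d)+365\lambda(M-d)-7\lambda y$, equation \eqref{eq:dual} and the minimality of $G$ give
\[
\sum_ir(X_i)\le\mathcal E(S)-d\mu-\lambda N=y\,r(D_{51})+(\sigma-365\lambda)(M-d).
\]
This proves \eqref{eq:budget} if $M\ge d$ or $\lambda=\sigma/365$.

Otherwise $M<d$ and $\lambda=\lambda_1>0$. Then $r(B_3)=0$ and $d<3.003/\eps<2900$. Put $m=m(d)$ and $y'=(358m-N+7d)/7$. By Lemma~\ref{le:size}, $1\le y'\le358\le m$. Also $m\le M<d$, because $358M+7d>N$. So $S(d,m,y')$ exists, and it has the same order and root degree as $G$. Applying \eqref{eq:dual} to both trees gives $\sum_ir(X_i)\le y'r(D_{51})$, and \eqref{eq:budget} follows.

If $r(D_{51})\ge0$, the sum in the statement is at most $364e_{51}<0.004$. If $r(D_{51})<0$, it is at most $d\,|r(D_{51})|\le0.005$.
\end{proof}

\section{Main results}\label{sec:main}

Let $n_z$ denote the number of $D_z$-branches attached to the root. The first theorem contains Theorem~5.1 and Corollary~5.2 of \cite{DD}.

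\begin{te}\label{te:main}
Let $G$ be a minimal-ABC tree with root degree $d\ge1228$. There is $z\in\{50,51,52\}$ such that every branch attached to the root is $D_z$, $D_{z+1}$ or $B_3$. Moreover, $n_{51}+n_{52}>0$ and $n_{50},n_{53}\le312$.
\end{te}

\begin{proof}
Take $\lambda$ from Proposition~\ref{pro:budget}. All terms of the sum in that proposition are nonnegative. By Lemma~\ref{le:other}, every branch at the root is therefore standard. By Lemma~\ref{le:D}(b), $n_{50},n_{53}\le312$.

Suppose that $n_{51}=n_{52}=0$. If $d\le3100$, we use $N-7d=\sum_zn_z(7z-6)$. Lemmas~\ref{le:D}(b) and~\ref{le:size} give
\[
\sum_ir(X_i)\ge1.6\cdot10^{-5}\sum_zn_z\,\frac{7z-6}{365}\ge1.6\cdot10^{-5}\cdot\frac{358\cdot351}{365}>0.005 .
\]
If $d>3100$, then $r(B_3)\ge\eps-\Gamma(d)>1.6\cdot10^{-5}$, so $\sum_ir(X_i)\ge1.6\cdot10^{-5}d>0.005$. Both cases contradict Proposition~\ref{pro:budget}. Hence $D_{51}$ or $D_{52}$ occurs, and Lemma~\ref{le:convex} completes the proof.
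\end{proof}

The next theorem is Corollary~5.3 of \cite{DD}.

\begin{te}\label{te:noB}
A minimal-ABC tree with root degree $d\ge2956$ consists only of the root and $D_z$- and $D_{z+1}$-branches, where $z\in\{50,51,52\}$.
\end{te}

\begin{proof}
Suppose that a $B_3$ is attached to the root. Move it into a branch $D_z$ with $z\in\{51,52\}$, which exists by Theorem~\ref{te:main}. Let $k_1,\dots,k_{d-1}$ be the original top degrees of the other branches at the root. Then $\mathcal E$ changes by
\[
-\eps-\gamma(d,4)+\bigl[e_{z+1}+\gamma(d-1,z+2)-e_z-\gamma(d-1,z+1)\bigr]+\sum_{i=1}^{d-1}\bigl(\gamma(d-1,k_i)-\gamma(d,k_i)\bigr).
\]
We have $\gamma(d,4)\ge0.4999/d$. By Lemma~\ref{le:convex} and \eqref{eq:num}, the bracket is at most $e_{53}+0.0355/(d-1)$. All $k_i$ are at most $54$, and at most $312$ of them equal $54$. By Proposition~\ref{pro:f}(a) and (b), the sum is at most
\[
\frac{g_{53}}{d\sqrt{1+51/d}}+\frac{312\cdot0.0355}{d(d-1)}\le\frac{3.5027}{d}\Bigl(1-\frac{25}{d}\Bigr)+\frac{0.00375}{d}.
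\]
So the change is at most $e_{53}-\eps+3.0421/d-87/d^2$. This bound decreases in $d$ and is less than $-2\cdot10^{-6}$ at $d=2956$, a contradiction.
\end{proof}

The following theorem contains Theorem~5.4 of \cite{DD}.

\begin{te}\label{te:counts}
In a minimal-ABC tree with root degree $d\ge2956$ we have $n_{50}\le19$ and $n_{53}\le149$. In addition:
\begin{itemize}
\item if $d\le3241$, then $n_{51}>0$, and if $d\le3185$, then $n_{52}\le357$;
\item if $d\ge3242$, then $n_{52}>0$ and $n_{51}\le718$, and if $d\ge3249$, then $n_{51}\le364$.
\end{itemize}
\end{te}

\begin{proof}
Put $\rho_x(z)=e_z+\gamma(x,z+1)-\gamma(x,53)$. A tree with root degree $x$ and only $D_z$-branches at the root has $\mathcal E=\Psi(x)+\sum_zn_z\rho_x(z)$. Here $\rho_x(52)=0$. The functions $\Psi(x)$, $\rho_x(50)$ and $\rho_x(51)$ increase in $x$, while $\rho_x(53)$ decreases. Each exchange below preserves the order.

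If $n_{50}\ge20$, then $n_{51}\ge d-312$. Replace $20\,D_{50}+325\,D_{51}$ by $338\,D_{52}$. The root degree drops by $7$, and $\mathcal E$ changes by at most
\[
-20\rho_d(50)-325\rho_d(51)\le-20e_{50}-325e_{51}+\frac{20\cdot0.07201+325\cdot0.03582}{2956}<0 .
\]
If $n_{53}\ge150$, then $n_{52}\ge d-312$. Replace $150\,D_{53}+58\,D_{52}$ by $215\,D_{51}$. The root degree grows by $7$, and $\mathcal E$ changes by at most $7h_{53}/d^2+215e_{51}-150e_{53}<0$. This proves the first two bounds.

Now replace $358\,D_{52}$ by $365\,D_{51}$ in a tree whose root has degree $x$ and carries $y$ copies of $D_{51}$, the other branches being $D_{52}$. Then $\mathcal E$ changes by
\begin{equation}\label{eq:U}
U(x,y)=\bigl[\Psi(x+7)-\Psi(x)\bigr]+365\bigl[e_{51}-\Delta(x+7)\bigr]+y\bigl[\Delta(x)-\Delta(x+7)\bigr].
\end{equation}
If some of the untouched branches are $D_{53}$ instead of $D_{52}$, the change is smaller. If some are $D_{50}$, it is larger. Clearly $U$ increases in $y$. Appendix~\ref{app} shows that $U$ increases in $x$ for $x\ge2956$ and $0\le y\le2827$, and that
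\[
U(3241,0)<0,\qquad U(3185,2827)<0,\qquad U(3235,354)>0,\qquad U(3242,0)>0 .
\]

If $d\le3241$ and $n_{51}=0$, the exchange is possible and changes $\mathcal E$ by at most $U(3241,0)<0$. If $d\le3185$ and $n_{52}\ge358$, then $n_{51}\le2827$, and the change is at most $U(3185,2827)<0$.

If $d\ge3242$ and $n_{51}\ge719$, the reverse exchange lowers $\mathcal E$ by at least $U(d-7,354)>0$. If $d\ge3249$ and $n_{51}\ge365$, it lowers $\mathcal E$ by at least $U(d-7,0)>0$. Finally, for $d\ge3242$ we have $n_{50}+n_{51}+n_{53}<d$, so $n_{52}>0$.
\end{proof}

The hypothesis on the root degree can be replaced by one on the order, which is the form of the conjecture in \cite{ADGH}.

\begin{co}
A minimal-ABC tree of order at least $2.2\cdot10^6$ has root degree at least $2956$, and so has the structure described in Theorems~\ref{te:noB} and~\ref{te:counts}.
\end{co}

\begin{proof}
Suppose that the root degree is $d'<2956$. Apply Sections~\ref{sec:D} and~\ref{sec:other} with $d=2956$ and $\lambda=0.034/(7d)>1.64\cdot10^{-6}$. A branch $X$ at the root with $k(X)\ge2$ contributes at least $r(X)+\mu+\lambda|X|\ge\lambda|X|$ to \eqref{eq:E}. A leaf contributes $f(d',1)-c>\lambda$. Hence $\mathcal E(G)\ge\lambda N>3.6$. But the tree $S(M,M,y)$ from the proof of Proposition~\ref{pro:budget} has the same order and $\mathcal E\le g_{53}+364e_{51}<3.51$.
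\end{proof}

\appendix
\section{The sign of the right-hand side of \eqref{eq:U}}\label{app}

This appendix is needed only for Theorem~\ref{te:counts}. For $x\ge2956$, Proposition~\ref{pro:f} gives
\[
43.5\le x^2\Psi'(x)\le44.7,\qquad0.0349\le-x^2\Delta'(x)\le0.0359 .
\]
Also $x^2/(x+7)^2\ge0.995$. Hence, for $0\le y\le2827$,
\[
x^2\partial_xU\ge0.995\bigl(43.5+0.0349(365+y)\bigr)-44.7-0.0359y>11-0.0012y>0 .
\]

For the four values we use $e_{51}\approx1.082080677\cdot10^{-5}$ and the alternating series
\[
\gamma(x,k)=\frac1{\sqrt k}\sum_{i\ge1}\binom{1/2}{i}\Bigl(\frac{k-2}{x}\Bigr)^i .
\]
Truncating it after six terms changes $U$ by less than $10^{-10}$. The table lists the three summands of \eqref{eq:U} and their total, rounded, in units of $10^{-9}$.
\[
\begin{array}{c|rrr|r}
(x,y)&\text{first}&\text{second}&\text{third}&U(x,y)\\\hline
(3241,0)&29237.2&-30331.1&0&-1094\\
(3185,2827)&30264.9&-99357.8&68135.0&-958\\
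(3235,354)&29344.8&-37614.1&8273.4&4\\
(3242,0)&29219.3&-29119.9&0&99
\end{array}
\]

\end{document}
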